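\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\vp}{\varepsilon}
\newcommand{\step}[1]{\smallskip\par\noindent\textsc{#1.}}

\begin{document}

\title[The factorization property in mixed-norm spaces]{The Haar system has the factorization property in all mixed-norm spaces}
\author{Claude}
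\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B25, 47A68, 46E30, 30H10}

\begin{abstract}
We show that the multi-parameter Haar system has the factorization property, with the optimal constant $1/\delta$, in every iterated separable rearrangement-invariant space, in all its Hardy space variants, and in the mixed-norm Lebesgue spaces $L^{\bar p}$, $\bar p\in[1,\infty]^d$. We also prove that all the spaces $L^{\bar p}$ are primary, as is $L^p(E)$ whenever $E$ is primary and has an unconditional basis. In contrast, neither the factorization property nor strategical reproducibility passes in general from $E$ to $L^p(E)$.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that the diagonal entries of an operator $T$, with respect to a basis of a Banach space, all have modulus at least $\delta>0$. Must there be operators $A,B$ with $ATB=\Id$, and how small can $\|A\|\|B\|$ be? If such operators always exist, the basis has the \emph{factorization property}. The operator $\delta\,\Id$ shows that no bound better than $1/\delta$ is possible.

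For the Haar system, the factorization property was proved by Andrew \cite{An} in $L^p$, $1<p<\infty$, and by Laustsen, Lechner and M\"uller \cite{LLM} in $H^p(H^q)$. Lechner, Motakis, M\"uller and Schlumprecht \cite{LMMS1} introduced strategically reproducible bases and used them to treat $L^1$, $L^1(L^1)$, $\ell^p(L^1)$ and the reflexive mixed-norm spaces. In Problem 8.5 of their paper they asked about $L^p(L^1)$, $L^1(L^p)$ and, more generally, $L^p(E)$. Navoyan \cite{Na} and Lechner and Speckhofer \cite{LS} then extended the one-parameter theory. The latter paper covers all Haar system Hardy spaces other than $C(\Delta)$, where $\Delta$ is the Cantor set.

A parallel line of work concerns primarity. It was proved for $L^p$ by Enflo and Maurey \cite{Ma}, and by Capon for $L^p(L^q)$, $1<p,q<\infty$ \cite{Ca1}, and for $L^p(E)$ when $E$ has a symmetric basis \cite{Ca2}. The space $L^1(L^p)$ was settled in \cite{LMMS2}. In \cite{LMMS3}, Haar multipliers on bi-parameter spaces were reduced to combinations of the identity and Capon's triangular projection, and the primarity of $L^p(L^1)$, $L^1(H^1)$ and $H^1(L^1)$ was asked for. A.~Acuaviva and P.~Acuaviva \cite{AA} recently used that reduction to settle $L^p(L^1)$. For $\ell^\infty(L^p)$ see \cite{Wa,Mu2,Ac}.

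Our results hold for any number of parameters and include all endpoints. The spaces are defined in Section~\ref{S:spaces}. Haar system spaces include all separable rearrangement-invariant spaces on $[0,1)$ and $C(\Delta)$.

\begin{mainthm}\label{A}
Let $Z$ be one of the following spaces.
\begin{itemize}
\item[(i)] $X_1(X_2(\cdots X_d))$, where $X_1,\dots,X_d$ are Haar system spaces, with the square function taken in an arbitrary, possibly empty, set of the variables.
\item[(ii)] $L^{\bar p}$, where $\bar p\in[1,\infty]^d$.
\end{itemize}
If $T:Z\to Z$ has $\delta$-large diagonal with respect to the Haar system and $\vp>0$, then $ATB=\Id$ for some operators with $\|A\|\|B\|\le 1/\delta+\vp$.
\end{mainthm}

\begin{mainthm}\label{B}
Let $Z=X_1(\cdots X_d)$, without square functions, or $Z=L^{\bar p}$ with $\bar p\in[1,\infty]^d$. For every operator $T$ on $Z$, the identity almost $2$-factors through $T$ or through $\Id-T$. Every $L^{\bar p}$ is primary, and so is $X_1(\cdots X_d)$ if $X_1$ is $L^p$ or $C(\Delta)$.
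\end{mainthm}

\begin{mainthm}\label{C}
Let $1\le p<\infty$.
\begin{itemize}
\item[(i)] If $E$ has an unconditional basis, then its tensor product with the Haar system has the factorization property in $L^p(E)$. If $E$ is also primary, then so is $L^p(E)$. In particular, $L^1(H^1)$ and $H^1(L^1)$ are primary.
\item[(ii)] The summing basis of $c_0$ has the factorization property. For $p>1$, its tensor product with the Haar system does not have it in $L^p(c_0)$.
\item[(iii)] The bi-parameter Haar system of $L^1(L^1)$, ordered as in \cite{LMMS1}, is not strategically reproducible.
\end{itemize}
\end{mainthm}

Thus the factorization question for $L^p(L^1)$ and $L^1(L^p)$ has a positive answer. Both versions of the general question on $L^p(E)$ in \cite[Problem 8.5]{LMMS1}, as well as \cite[Problem 8.3]{LMMS1}, have a negative one.

The main idea can be seen in two variables. The norm of $X(Y)$ is invariant under rearrangements of the inner variable $t$ that depend on the outer variable $s$. We may therefore replace the Rademacher functions of $t$ by products $r_b(t)r_c(s)$, with $c$ much larger than $b$. In the resulting isometric copy of $X(Y)$, the fastest oscillation is always in $s$. Only one order of iterated limits remains, so Capon's projection never appears and unconditionality is not needed.

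We also use several known ideas. Reducing an operator to a pointwise multiplier goes back to Enflo and Maurey \cite{Ma}, and selecting intervals by stopping times to Gamlen and Gaudet \cite{GG}. Block bases that are not tensor products occur in \cite{Ca1}, and random signs are used as in \cite{LMMS1,LS}.

Sections~\ref{S:basic} and~\ref{S:spaces} contain the definitions. In Section~\ref{S:red} we reduce operators to multiplication operators for a general class of lattice norms. Section~\ref{S:hardy} treats square functions in all variables, and Section~\ref{S:inf} infinite exponents. Theorem~\ref{C} is proved in Section~\ref{S:boch}, and Section~\ref{S:final} lists what remains open.

\section{Basic concepts}\label{S:basic}

All spaces are real, and all operators are bounded.

\begin{defin}
Let $T$ be an operator on $Z$ and $S$ an operator on a possibly different space.
\begin{itemize}
\item[(i)] $S$ \emph{$K$-factors} through $T$ if $S=ATB$ with $\|A\|\|B\|\le K$. It \emph{almost $K$-factors} through $T$ if this holds for every larger constant.
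\item[(ii)] $T$ has \emph{$\delta$-large diagonal} with respect to a biorthogonal system $(e_i,e_i^*)$ if $|e_i^*(Te_i)|\ge\delta$ for all $i$. The system has the \emph{$1/\delta$-factorization property} if, for every $\delta>0$, the identity almost $1/\delta$-factors through every such $T$.
\item[(iii)] $T$ \emph{reduces to $S$ with error $\vp$} if there are $A,B$ with $AB=\Id$, $\|A\|\|B\|\le1+\vp$ and $\|ATB-S\|\le\vp$.
\item[(iv)] $Z$ is \emph{primary} if, for every projection on $Z$, the range or the kernel is isomorphic to $Z$.
\end{itemize}
\end{defin}

\begin{remark}\label{R:basic}
We use the following standard facts.

(a) If $\|S^{-1}\|\le c$ and $\|ATB-S\|\le\vp<1/c$, then the identity factors through $T$ with constant $c\|A\|\|B\|/(1-c\vp)$.

(b) Reductions can be composed, and the resulting error tends to $0$ with the given errors. If $T$ reduces to $\lambda\Id$, then $\Id-T$ reduces to $(1-\lambda)\Id$. Hence, if $T$ reduces with arbitrarily small errors to multiples of $\Id_Z$, then $\Id_Z$ almost $2$-factors through $T$ or $\Id-T$.

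(c) Suppose that $\Id_Z$ factors through $T$ or $\Id-T$ for every $T$. If $Z$ is isomorphic to $c_0(Z)$ or to some $\ell^p(Z)$, $1\le p\le\infty$, then $Z$ is primary, by Pe{\l}czy\'nski's decomposition method \cite{Pe}.
\end{remark}

\section{Multi-parameter spaces and admissible norms}\label{S:spaces}

\subsection{The spaces}
Let $\cD_k$ be the set of dyadic intervals in $[0,1)$ of length $2^{-k}$, and $\cD=\bigcup_{k\ge0}\cD_k$. We write $h_I$ for the $\{0,\pm1\}$-valued Haar functions, $h_\emptyset=1$, and $r_k=\sum_{I\in\cD_k}h_I$. For a rectangle $R=I_1\times\dots\times I_d$ put $h_R=h_{I_1}\otimes\dots\otimes h_{I_d}$.

Let $\cS_d$ be the space of dyadic step functions on $[0,1)^d$, with $\cS_0=\R$. A function has \emph{level at most $N$} if it is constant on the dyadic cubes of side $2^{-N}$. We denote the conditional expectation with respect to these cubes by $\E_N$.

A \emph{Haar system space} \cite{LMMS2} is the completion of $\cS_1$ under a norm which depends only on the distribution of $|f|$ and satisfies $\|1\|=1$. Such a norm is monotone and lies between the $L^1$ and $L^\infty$ norms. Given such spaces $X_1,\dots,X_d$, the norm $\|f\|_{\bar X}$ of $f\in\cS_d$ is obtained by taking the $X_d$-norm in $s_d$, then the $X_{d-1}$-norm in $s_{d-1}$, and so on. For $H\subset\{1,\dots,d\}$ put
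\begin{equation}\label{E:hardy}
\Big\|\sum_{R\in\cD^H}h_R\otimes f_R\Big\|_{Z_H}
=\Big\|\Big(\sum_{R\in\cD^H}1_R\otimes f_R^2\Big)^{1/2}\Big\|_{\bar X},
\end{equation}
where the $f_R$ are step functions of the variables outside $H$. The completions $Z_H$ are the spaces in Theorem~\ref{A}(i), and $Z_\emptyset=X_1(\cdots X_d)$.

By $L^{\bar p}$ we mean the space of all measurable functions on $[0,1)^d$ whose mixed norm, formed in the same order, is finite \cite{BP}. If all $p_j$ are finite, this is one of the spaces $Z_\emptyset$. Otherwise it is not separable, and the Haar system is merely a biorthogonal system in it.

\subsection{Admissible norms}
Let $d\ge1$ and let $\Gamma$ be $\{0,1,2,\dots\}$ or a nonempty initial segment of it. Let $V$ be the space of finite sums $f=\sum_{\gamma\in\Gamma}e_\gamma\otimes f_\gamma$ with $f_\gamma\in\cS_d$. We view these as functions on $\Gamma\times[0,1)^d$ and put $\langle f,v\rangle=\sum_\gamma\int f_\gamma v_\gamma$. The \emph{Haar system of $V$} consists of the functions $e_\gamma\otimes h_{I_1}\otimes\dots\otimes h_{I_d}$ with $I_j\in\cD\cup\{\emptyset\}$. We write $M_m$ for multiplication by a function $m$.

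A bijection $\Psi$ of $[0,1)^d$ is \emph{triangular} if, for some $N$, it permutes the dyadic cubes of side $2^{-N}$ by translations, and its $j$-th coordinate depends only on $s_1,\dots,s_j$. For fixed $s_1,\dots,s_{j-1}$ this coordinate then permutes the intervals in $\cD_N$. Triangular maps form a group. We put $f\circ\Psi=\sum e_\gamma\otimes(f_\gamma\circ\Psi)$.

\begin{defin}
A norm on $V$ is \emph{admissible} if $|f|\le|g|$ implies $\|f\|\le\|g\|$, and $\|f\circ\Psi\|=\|f\|$ for every triangular $\Psi$.
\end{defin}

Working from the innermost variable outwards, one sees that $\|\cdot\|_{\bar X}$ is admissible. It stays admissible if we insert $1$-unconditional sequence norms, in additional discrete variables, anywhere in the iteration. Unconditional sums of admissible norms are admissible too. Finally, if $H\ne\{1,\dots,d\}$, then \eqref{E:hardy} is an admissible norm in the variables outside $H$, with $\Gamma$ an enumeration of $\cD^H$.

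For $n=kd+j$ with $k\ge0$ and $1\le j\le d$, put $\rho_n(s)=r_k(s_j)$ and $j(n)=j$. For a finite set $\alpha\subset\N=\{1,2,\dots\}$ put
\[
w_\alpha=\prod_{n\in\alpha}\rho_n,\qquad j(\alpha)=\max_{n\in\alpha}j(n),\qquad j(\emptyset)=0.
\]
The Walsh functions $w_\alpha$ form a linear basis of $\cS_d$. A \emph{flip} is a triangular map which changes the signs of finitely many $\rho_n$ and fixes the others.

For $D\subset\N$, let $P_D$ be the projection which fixes $w_\alpha$ if $\alpha\subset D$ and annihilates it otherwise. On any given function $P_D$ acts as an average of flips, so it is a contraction for every admissible norm. In particular $\|f\|\ge\|e_\gamma\otimes1\|\int|f_\gamma|$. Therefore
\[
\|v\|'=\sup\{\langle f,v\rangle:f\in V,\ \|f\|\le1\}
\]
is finite on $V$, and it is again an admissible norm. Each $f\in V$ is fixed by a self-adjoint contractive projection of finite rank, so
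\begin{equation}\label{E:norming}
\|f\|=\sup\{\langle f,v\rangle:v\in V,\ \|v\|'\le1\}.
\end{equation}

A bilinear form $T$ on $V$ is \emph{bounded} if $|T(f,v)|\le\|T\|\|f\|\|v\|'$. By \eqref{E:norming}, an operator $T$ on the completion of $V$ has the same norm as the form $\langle Tf,v\rangle$.

\section{Reduction to multiplication operators}\label{S:red}

\subsection{Symbols, and the statement of the reduction}
A \emph{bimeasure} on $\cS_k$ is a bilinear form $\beta$ which is bounded for the supremum norm. We denote this bound by $\|\beta\|_\infty$.

We use Grothendieck's theorem in the following form \cite{Pi}. For a bounded bilinear form $\beta$ on a real space $C(K)$ there are probability measures $\mu_1,\mu_2$ with $|\beta(u,v)|\le2\|\beta\|\|u\|_{L^2(\mu_1)}\|v\|_{L^2(\mu_2)}$. Let $k\ge1$. Apply this to the uniform closure of $\cS_k$, and take the first marginal of $2\|\beta\|_\infty(\mu_1+\mu_2)$. We obtain a finitely additive measure $\mu\ge0$ on the dyadic algebra of $[0,1)$, of mass at most $4\|\beta\|_\infty$, such that
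\begin{equation}\label{E:control}
|\beta(a\otimes u,b\otimes v)|\le\|a\|_{L^2(\mu)}\|b\|_{L^2(\mu)}\|u\|_\infty\|v\|_\infty
\end{equation}
for $a,b\in\cS_1$ and $u,v\in\cS_{k-1}$.

Let $K_n(t)$ be the interval in $\cD_n$ containing $t$. Then $2^n\mu(K_n(t))$ is a nonnegative martingale. It converges almost everywhere, and the integral of its limit is at most the mass of $\mu$.

\begin{lem}\label{L:fields}
Let $\cB$ be a countable family of bimeasures on $\cS_d$. For $\beta\in\cB$ and $0\le j\le d$ there are bimeasures $G^j_\beta(x)$ on $\cS_{d-j}$, $x\in[0,1)^j$, with the following properties.
\begin{itemize}
\item[(i)] $G^0_\beta=\beta$, the functions $x\mapsto G^j_\beta(x)(u,v)$ are measurable, and $\|G^j_\beta(x)\|_\infty$ is integrable.
\item[(ii)] For $j\ge1$ and almost every $(x,t)\in[0,1)^{j-1}\times[0,1)$ there are dyadic intervals $K_l\ni t$ with $|K_l|\to0$ such that, for all $\beta,u,v$,
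\[
G^j_\beta(x,t)(u,v)=\lim_l|K_l|^{-1}G^{j-1}_\beta(x)(h_{K_l}\otimes u,h_{K_l}\otimes v).
\]
\end{itemize}
\end{lem}

\begin{proof}
Given the $G^{j-1}_\beta$, put
\[
G_{\beta,n}(x,t)(u,v)=2^nG^{j-1}_\beta(x)(h_{K_n(t)}\otimes u,h_{K_n(t)}\otimes v).
\]
The norms of these forms are measurable in $(x,t)$. For each $x$, \eqref{E:control} and the remark after it give
\[
\int\limsup_n\|G_{\beta,n}(x,t)\|_\infty\,dt\le4\|G_\beta^{j-1}(x)\|_\infty.
\]
So, for almost every $(x,t)$, the arrays $(G_{\beta,n}(x,t)(w,w'))_{\beta,w,w'}$, with $w,w'$ Walsh functions, form a relatively compact sequence in a countable power of $\R$. Its set of cluster points is nonempty and compact. The distance from a fixed point to this set is the lower limit of the distances to the terms, so it is measurable in $(x,t)$. The Kuratowski--Ryll-Nardzewski theorem \cite[12.13]{Ke} gives a measurable choice of a cluster point. This defines the $G^j_\beta$, and the last display gives integrability.
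\end{proof}

Given any such choice, we define bilinear forms on $\cS_d$ by
\[
\beta^j(u,v)=\int_{[0,1)^j}G_\beta^j(x)\big(u(x,\cdot),v(x,\cdot)\big)\,dx .
\]
Thus $\beta^0=\beta$, and $\beta^d(u,v)=\int guv$ for some $g\in L^1$.

If $T$ is a bounded form on $V$, its blocks $T_{\gamma\gamma'}(u,v)=T(e_\gamma\otimes u,e_{\gamma'}\otimes v)$ are bimeasures. Apply Lemma~\ref{L:fields} to the family of all blocks, and write $T^d_{\gamma\gamma}(u,v)=\int g_\gamma uv$. We call any family $(g_\gamma)$ obtained in this way a \emph{symbol} of $T$.

\begin{thm}\label{T:red}
Let $V$ carry an admissible norm, let $T$ be a bounded form with symbol $(g_\gamma)$, and let $0<\vp<1$. There are mutually adjoint linear maps $B,B^*:V\to V$, which act on each coordinate $\gamma$ separately and are contractions for every admissible norm, and a family $m=(m_\gamma)$ of step functions, such that the following hold.
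\begin{itemize}
\item[(i)] $|T(Bf,Bv)-\langle mf,v\rangle|\le\vp\|f\|\|v\|'$ for $f,v\in V$.
\item[(ii)] $\|B^*B-\Id\|\le2\vp$.
\item[(iii)] The function $m_0$ is constant. Every value of $m_\gamma$ has the form $2^\gamma\int_Fg_\gamma$ for a set $F$ with $1-\vp\le2^\gamma|F|\le1$.
\end{itemize}
\end{thm}

Note that (i) forces $|m|\le\|T\|+\vp$. We draw two consequences before giving the proof. In both, $Z$ is the completion of $V$ under an admissible norm.

\begin{cor}\label{C:fact}
The Haar system of $Z$ has the $1/\delta$-factorization property.
\end{cor}

\begin{proof}
Let $T$ have $\delta$-large diagonal and let $0<\vp<1/2$. Write $G^j$ for the bimeasures associated with $T_{\gamma\gamma}$. By Lemma~\ref{L:fields}(ii) and induction on $j$, we have $|G^j(x)(h_R,h_R)|\ge\delta|R|$ for almost every $x$ and all $R\in\cD^{d-j}$. Hence $|g_\gamma|\ge\delta$ almost everywhere.

Choose $\{\pm1\}$-valued step functions $\sigma_\gamma$ with $\|\sigma_\gamma g_\gamma-|g_\gamma|\|_1\le\vp\delta2^{-\gamma}$. The form of $M_\sigma T$ has the symbol $(\sigma_\gamma g_\gamma)$. Indeed, multiply the second argument of each $G^j(x)$ belonging to a block $T_{\gamma\gamma'}$ by $\sigma_{\gamma'}(x,\cdot)$. This preserves both conditions of Lemma~\ref{L:fields}, because $\sigma_{\gamma'}$ is a step function.

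Theorem~\ref{T:red} now gives $\|B^*M_\sigma TB-M_m\|\le\vp$ with $m\ge(1-2\vp)\delta$. Apply Remark~\ref{R:basic}(a) and let $\vp\to0$.
\end{proof}

\begin{cor}\label{C:mult}
Every operator on $Z$ reduces, with arbitrarily small error, to a multiplication operator. If $\Gamma=\{0\}$, it reduces to a multiple of the identity.
\end{cor}

\begin{proof}
Apply Theorem~\ref{T:red} with small $\vp$ and take $A=(B^*B)^{-1}B^*$.
\end{proof}

Corollary~\ref{C:fact} proves Theorem~\ref{A}(i) for $H\ne\{1,\dots,d\}$. Corollary~\ref{C:mult} and Remark~\ref{R:basic} prove Theorem~\ref{B} for $X_1(\cdots X_d)$, since $L^p(E)\simeq\ell^p(L^p(E))$ and $C(\Delta;E)\simeq c_0(C(\Delta;E))$.

\subsection{The choice of one digit}
A \emph{digit of type $j$ beyond $N$} is a $\{0,\pm1\}$-valued step function $\xi$ which depends only on $s_1,\dots,s_j$ and satisfies $\int_K\xi\,ds_j=0$ for all $K\in\cD_N$ and all $s_1,\dots,s_{j-1}$. It is orthogonal to every function of level at most $N$. The value $0$ is allowed so that we can avoid the singular parts of bimeasures.

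\begin{lem}\label{L:one}
Let $b_1,\dots,b_r$ be bimeasures on $\cS_1$ and $g_1,\dots,g_r\in L^1$. Suppose that, for almost every $t$, the vector $(g_l(t))_{l\le r}$ is a cluster point of the vectors $(2^nb_l(h_{K_n(t)},h_{K_n(t)}))_{l\le r}$. Given $N$ and $\eta>0$, there is a digit $\theta\in\cS_1$ beyond $N$ for which all the numbers
\begin{equation}\label{E:errors}
|\{\theta=0\}|,\qquad\Big|b_l(\theta,\theta)-\int g_l\Big|,\qquad|b_l(\theta,1)|,\qquad|b_l(1,\theta)|
\end{equation}
are less than $\eta$.
\end{lem}

\begin{proof}
Let $\mu$ satisfy \eqref{E:control} for all $b_l$, let $\|\mu\|$ be its mass, and let $\kappa>0$. Call $K\in\cD$ \emph{good} if $|K|\le2^{-N}$, $\mu(K)\le\kappa$, and
\[
\Big|b_l(h_K,h_K)-\int_Kg_l\Big|\le\kappa|K|\qquad(l\le r).
\]
Almost every $t$ lies in a good interval, by Lebesgue's differentiation theorem and because $2^n\mu(K_n(t))$ is bounded. The maximal good intervals are disjoint. Choose a finite family $\mathcal K$ of them such that the complement $F$ of their union satisfies $|F|<\eta$ and $\int_F|g_l|\le\kappa$ for all $l$.

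Let $\theta=\sum_{K\in\mathcal K}\vp_Kh_K$ with independent random signs. Then $\E\,b_l(\theta,\theta)=\sum_Kb_l(h_K,h_K)$ is within $2\kappa$ of $\int g_l$.

For $v\in\cS_1$, apply \eqref{E:control} to $a=\sum_Kb_l(h_K,v)h_K$ and $v$. This gives
\[
\sum_{K\in\mathcal K}b_l(h_K,v)^2\le\kappa\|v\|_{L^2(\mu)}^2 .
\]
Taking $v=1$ we get $\E\,b_l(\theta,1)^2\le\kappa\|\mu\|$, and the same bound holds for $b_l(1,\theta)$. Taking $v=h_L$ we see that the variance of $b_l(\theta,\theta)$ is at most $2\sum_{K\ne L}b_l(h_K,h_L)^2\le2\kappa\|\mu\|$. For small $\kappa$, Chebyshev's inequality yields a suitable choice of signs.
\end{proof}

\begin{prop}\label{P:digit}
In the setting of Lemma~\ref{L:fields}, let $\cB_0\subset\cB$ and $\cF\subset\cS_d$ be finite. Let $1\le j\le d$, $N\in\N$ and $\eta>0$. There is a digit $\xi$ of type $j$ beyond $N$ with $|\{\xi=0\}|<\eta$ such that, for all $\beta\in\cB_0$, $u,v\in\cF$ and $0\le i\le d$,
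\begin{gather}
|\beta^i(\xi u,\xi v)-\beta^{\max(i,j)}(u,v)|<\eta,\label{E:both}\\
|\beta^i(\xi u,v)|<\eta,\qquad|\beta^i(u,\xi v)|<\eta.\label{E:single}
\end{gather}
\end{prop}

\begin{proof}
We first find a digit $\theta$ of type $j$ which has these properties for $i\ge j-1$.

Let $i\ge j$ and put $\phi(y)=G^i_\beta(y)(u(y,\cdot),v(y,\cdot))$, an integrable function. Then $\beta^i(\theta u,\theta v)=\int\theta^2\phi$ and $\beta^i(\theta u,v)=\beta^i(u,\theta v)=\int\theta\phi$. So the estimates hold whenever $|\{\theta=0\}|$ is small enough and $\theta$ is beyond a large enough level. We increase $N$ accordingly.

Let $i=j-1$. For $x\in[0,1)^{j-1}$ consider the finitely many bimeasures
\[
b_x(a,a')=G^{j-1}_\beta(x)\big(a\,u(x,\cdot),\,a'v(x,\cdot)\big),
\]
where $a,a'\in\cS_1$ are functions of $s_j$. For small $K\ni t$ we have $h_Ku(x,\cdot)=h_K\otimes u(x,t,\cdot)$. Hence, for almost every $x$, Lemma~\ref{L:one} applies with
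\[
g_x(t)=G^j_\beta(x,t)\big(u(x,t,\cdot),v(x,t,\cdot)\big).
\]

Let $\Theta$ be the countable set of digits in $\cS_1$ beyond $N$. For $\vartheta\in\Theta$, let $e(x,\vartheta)$ be the largest of the corresponding numbers \eqref{E:errors}. It is measurable in $x$, and it is bounded by an integrable function independent of $\vartheta$. Given $\eta'>0$, let $\vartheta_x$ be the first element of $\Theta$ with $e(x,\vartheta_x)<\eta'$. By changing the measurable map $x\mapsto\vartheta_x$ on a set of small measure, we make it a dyadic step map with $\int e(x,\vartheta_x)\,dx<2\eta'$. For small $\eta'$, the function $\theta(x,t)=\vartheta_x(t)$ is as required.

Now we use induction on $j$. If $j=1$, take $\xi=\theta$. If $j>1$, choose $\theta$ as above for $\eta/2$. Then let $\xi'$ be a digit of type $j-1$ given by the induction hypothesis for $\cF\cup\theta\cF$ and $\eta/2$. The product $\xi=\xi'\theta$ is a digit of type $j$ beyond $N$ with $|\{\xi=0\}|<\eta$. It inherits \eqref{E:single} from $\xi'$. Moreover, $\beta^i(\xi u,\xi v)$ is within $\eta/2$ of $\beta^{\max(i,j-1)}(\theta u,\theta v)$, which is within $\eta/2$ of $\beta^{\max(i,j)}(u,v)$.
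\end{proof}

\subsection{The proof of Theorem \ref{T:red}}
We add the ordinary pairing $\int uv$ on $\cS_d$ to the family of blocks of $T$. For the pairing we take every $G^j(x)$ to be the ordinary pairing on $\cS_{d-j}$, and Lemma~\ref{L:fields}(ii) then holds along any intervals. So the construction below applies to $T$ and, at the same time, to the form $\langle\cdot,\cdot\rangle$, whose symbol is $1$.

\step{Step 1: The operators which will carry the errors}
Consider quadruples $q=(\gamma,\alpha,\gamma',\alpha')$ with $\gamma,\gamma'\in\Gamma$ and $\alpha,\alpha'\subset\N$ finite. The \emph{height} of $q$ is
\[
n(q)=\max(\{\gamma,\gamma'\}\cup\alpha\cup\alpha').
\]
There are finitely many quadruples of each height. For $0\le i\le d$ define $R_{q,i}:V\to V$ by
\[
R_{q,i}(e_\gamma\otimes w_{\alpha\cup\omega})=e_{\gamma'}\otimes w_{\alpha'\cup\omega}
\]
for all finite sets $\omega$ of integers greater than $n(q)$ with $j(\omega)=i$, and let it vanish on all other elements of the Walsh basis of $V$. Call $(q,i)$ \emph{active} if $\gamma=\gamma'$ or $T^i_{\gamma\gamma'}\ne0$.

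We claim that $R_{q,i}$ is bounded if $(q,i)$ is active. With $D_i=\{k>n(q):j(k)\le i\}$ we have
\[
R_{q,i}f=e_{\gamma'}\otimes w_{\alpha'}(P_{D_i}-P_{D_{i-1}})(w_\alpha f_\gamma),
\]
where the second projection is omitted if $i=0$. So it suffices to show that $\|e_{\gamma'}\otimes a\|\le C\|e_\gamma\otimes a\|$ for step functions $a$ of the first $i$ variables. This is trivial if $\gamma=\gamma'$ or $i=0$.

Otherwise choose $u,v$ bounded by $1$ with $c=T^i_{\gamma\gamma'}(u,v)\neq0$. Let $\phi$ be as in the proof of Proposition~\ref{P:digit}, so that $\int\phi=c$. By \eqref{E:both}, each value of $T^i_{\gamma\gamma'}$ is a limit of values of $T_{\gamma\gamma'}$ in which both arguments have been multiplied by a digit. Therefore, for step functions $a,b$ of the first $i$ variables,
\[
\Big|\int\phi ab\Big|=|T^i_{\gamma\gamma'}(au,bv)|\le\|T\|\,\|e_\gamma\otimes a\|\,\|e_{\gamma'}\otimes b\|'.
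\]
Replace $a,b$ by $a\circ\Psi,b\circ\Psi$, and average over all flips $\Psi$ up to the level of $ab$. The left side becomes $|c\int ab|$ and the right side is unchanged. The projection onto the functions of the first $i$ variables is contractive for $\|\cdot\|'$. So \eqref{E:norming} gives $|c|\,\|e_{\gamma'}\otimes a\|\le\|T\|\,\|e_\gamma\otimes a\|$, and the claim follows.

We can now fix numbers $\eta_n>0$, $n\ge0$, with
\begin{equation}\label{E:eta}
\sum_n2^n\eta_n\le\vp
\qquad\text{and}\qquad
\sum_{(q,i)\text{ active}}\eta_{n(q)}\|R_{q,i}\|\le\vp.
\end{equation}

\step{Step 2: The construction}
We choose step functions in the order
\[
u_0,\ \xi_1,\ u_1,\ \xi_2,\ u_2,\ \dots,
\]
omitting $u_n$ when $n\notin\Gamma$. We write $\xi_\alpha=\prod_{n\in\alpha}\xi_n$. At stage $n$, Proposition~\ref{P:digit} is used with $\eta=\eta_n$, for the pairing and for the blocks with $\gamma,\gamma'\le n$.

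The function $\xi_n$ is a digit of type $j(n)$ beyond $N_n$. Here $N_n$ is strictly increasing, and $\xi_1,\dots,\xi_{n-1}$ have level at most $N_n-1$. We obtain $\xi_n$ from the proposition, applied to the functions $u_\gamma\xi_\alpha$ with $\gamma<n$ and $\alpha\subset\{1,\dots,n-1\}$.

Next let $F_n=\{\xi_1\cdots\xi_n\ne0\}$, with $F_0=[0,1)^d$. Put $u_n=1_{F_n}\zeta_n$, where $\zeta_n$ is a digit of type $d$. We obtain $\zeta_n$ from the proposition, applied to the functions $1_{F_n}\xi_\alpha$ and $u_\gamma\xi_\alpha$ with $\gamma<n$ and $\alpha\subset\{1,\dots,n\}$. Finally define
\[
B(e_\gamma\otimes w_\alpha)=e_\gamma\otimes u_\gamma\xi_\alpha.
\]

For $\varsigma\in\{\pm1\}^n$ let $F_\varsigma=\{\xi_k=\varsigma_k\text{ for all }k\le n\}$. Let $m_n$ be the function of $\rho_1,\dots,\rho_n$ which equals $2^n\int_{F_\varsigma}g_n$ where $(\rho_1,\dots,\rho_n)=\varsigma$. Then
\begin{equation}\label{E:m}
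\int m_nw_\alpha w_{\alpha'}=\int_{F_n}g_n\xi_\alpha\xi_{\alpha'}\qquad(\alpha,\alpha'\subset\{1,\dots,n\}).
\end{equation}
The digit $\xi_k$ has mean zero on every set determined by its predecessors, and $|\{\xi_k=0\}|<\eta_k$. By induction, $1-\sum_{k\le n}2^{k-1}\eta_k\le2^n|F_\varsigma|\le1$. This proves (iii).

\step{Step 3: $B$ and $B^*$ are contractions}
Put
\[
\tau_n^{\pm}=\xi_n\pm(1-|\xi_n|)\,r_{N_{n+1}-1}(s_{j(n)}).
\]
These are $\{\pm1\}$-valued digits of type $j(n)$ beyond $N_n$, of level at most $N_{n+1}$, and their average is $\xi_n$.

Fix $n$ and signs $\varsigma_1,\dots,\varsigma_n$. For fixed $s_1,\dots,s_{j-1}$, the functions $\tau_k^{\varsigma_k}$ with $k\le n$ and $j(k)=j$ are $\{\pm1\}$-valued martingale differences in $s_j$. Hence they are independent symmetric signs. At a sufficiently fine level, they take each sign pattern on the same number of dyadic intervals as the corresponding $\rho_k$. Matching these intervals, for every $j$ and every dyadic cube in the earlier variables, gives a triangular map $\Psi_\varsigma$ with $\rho_k\circ\Psi_\varsigma=\tau_k^{\varsigma_k}$ for $k\le n$.

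If $f\in V$ depends only on $\rho_1,\dots,\rho_n$, it follows that
\[
Bf=M_u\Big(2^{-n}\sum_\varsigma f\circ\Psi_\varsigma\Big),\qquad\text{where }u=(u_\gamma)\text{ and }|u|\le1.
\]
So $B$ is a contraction for every admissible norm. For $v\in\cS_d$ and fixed $\gamma$, we have $\int u_\gamma\xi_\alpha v=0$ once $\max\alpha$ is large. Hence $B$ has an adjoint $B^*:V\to V$. It is a contraction for every admissible norm by \eqref{E:norming}, since $B$ is one for the dual norm.

\step{Step 4: The error}
For $q=(\gamma,\alpha,\gamma',\alpha')$ put
\[
c^i(q)=T^i_{\gamma\gamma'}(u_\gamma\xi_\alpha,u_{\gamma'}\xi_{\alpha'})
-\langle M_m(e_\gamma\otimes w_\alpha),e_{\gamma'}\otimes w_{\alpha'}\rangle .
\]
Let $n=n(q)$. Call $q$ \emph{reducible} if $n>\max(\gamma,\gamma')$ and $n\in\alpha\cap\alpha'$. In that case let $q^-$ be obtained by deleting $n$ from $\alpha$ and $\alpha'$. Define
\[
z^i(q)=\begin{cases}c^i(q)-c^{\max(i,j(n))}(q^-)&\text{if $q$ is reducible,}\\c^i(q)&\text{otherwise.}\end{cases}
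\]
We have $|z^i(q)|\le\eta_n$ in each of the four possible cases.
\begin{itemize}
\item $q$ is reducible. The terms involving $m$ cancel, and \eqref{E:both} for $\xi_n$ applies.
\item $n>\max(\gamma,\gamma')$ and $n$ lies in exactly one of $\alpha,\alpha'$. The term involving $m$ vanishes, since $m_\gamma$ depends only on $\rho_1,\dots,\rho_\gamma$. Use \eqref{E:single} for $\xi_n$.
\item $n=\max(\gamma,\gamma')$ and $\gamma\ne\gamma'$. The term involving $m$ vanishes. Use \eqref{E:single} for $\zeta_n$.
\item $n=\gamma=\gamma'$. Use \eqref{E:both} for $\zeta_n$, together with \eqref{E:m}.
\end{itemize}
If $(q,i)$ is not active, then \eqref{E:both} gives $T^{i'}_{\gamma\gamma'}=0$ for all $i'\ge i$, and hence $z^i(q)=0$.

Start from $c^0(q)$ and reduce $q$ as long as possible. This expresses $c^0(q)$ as the sum of the numbers $z^{j(\omega)}(q_\omega)$. Here $q_\omega=(\gamma,\alpha\setminus\omega,\gamma',\alpha'\setminus\omega)$, and $\omega$ runs through the subsets of $\alpha\cap\alpha'$, including $\emptyset$, all of whose elements exceed $n(q_\omega)$. In other words,
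\[
T(Bf,Bv)-\langle mf,v\rangle=\sum_{(q,i)\text{ active}}z^i(q)\langle R_{q,i}f,v\rangle
\]
for $f,v$ in the Walsh basis, and therefore for all $f,v\in V$. Now (i) follows from \eqref{E:eta}.

The same computation applies to the form $\langle\cdot,\cdot\rangle$, whose off-diagonal blocks vanish. It gives $\|B^*B-M_{m'}\|\le\vp$, where $1-\vp\le m'\le1$ by (iii). This proves (ii).\qed

\section{The Haar system in multi-parameter Hardy spaces}\label{S:hardy}

Only the case $H=\{1,\dots,d\}$ of Theorem~\ref{A}(i) remains. Here the Haar system is $1$-unconditional. We adapt the method of \cite{LLM} and \cite[Section 5]{LMMS1}, with one choice of supports for all rectangles so that no constant is lost.

\begin{prop}
If $H=\{1,\dots,d\}$, the Haar system of $Z_H$ has the $1/\delta$-factorization property.
\end{prop}

\begin{proof}
A rectangle has \emph{shape} $\bar n$ if its sides have lengths $2^{-n_1},\dots,2^{-n_d}$. Let $\Delta_{\bar n}$ be the projection onto the span of the Haar functions of shape $\bar n$. Then $\|f\|=\|Sf\|_{\bar X}$, where $Sf=(\sum_{\bar n}|\Delta_{\bar n}f|^2)^{1/2}$. After composing $T$ with a diagonal change of signs, we may assume that $\langle Th_R,h_R\rangle\ge\delta|R|$ for all $R$.

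We construct integers $-1=a_{-1}<a_0<a_1<\cdots$ and functions $b_R$. For $I\in\cD_k$ let $\tilde I$ be the set on which $r_{a_l}$ takes the value that $r_l$ has on $I$, for every $l<k$. For $R=\prod I_j$ let $\tilde R=\prod\tilde I_j$.

At stage $k$ we treat, one at a time, the finitely many $R$ whose shape $\bar k$ satisfies $\max_jk_j=k$. For $N>a_{k-1}$, put $n_j=N$ if $k_j=k$, and $n_j=a_{k_j}$ otherwise. Then $\tilde R$ is a union of rectangles $K$ of shape $\bar n$. By averaging over signs we find $b^N=\sum_{K\subset\tilde R}\pm h_K$ with $\langle Tb^N,b^N\rangle\ge\delta|R|$.

Since $\|\sum_Nc_Nb^N\|\le(\sum c_N^2)^{1/2}$, the sequence $(b^N)$ is weakly null. Since $|\langle f,b^N\rangle|\le\int Sf\le\|f\|$, and each Haar function is orthogonal to almost all $b^N$, it is also weak$^*$ null in $Z_H^*$. We take $b_R=b^N$ with $N$ larger than all values used before. We also take $N$ so large that $\langle Tb_R,b_{R'}\rangle$ and $\langle Tb_{R'},b_R\rangle$ are as small as we please for all earlier $R'$. Denote the shape used by $\bar n(R)$. At the end of the stage, let $a_k$ be the largest $N$ used. The shapes $\bar n(R)$ are distinct, and $n_j(R)\le a_{k_j}$.

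Put $Bh_R=b_R$ and $B^*f=\sum_R\langle f,b_R\rangle h_R/|R|$. Let $U$ be the operator on $\cS_d$ which replaces each $r_l(s_j)$ by $r_{a_l}(s_j)$. On any given function $U$ is composition with a triangular map. So $U$ is an isometry for $\|\cdot\|_{\bar X}$ and its dual norm, and $U^*$ is a positive contraction. Since $S(Bf)=U(Sf)$, the map $B$ is an isometry.

The function $|\Delta_{\bar n(R)}f|$ depends only on the $r_l(s_j)$ with $l<a_{k_j}$. Therefore $U^*|\Delta_{\bar n(R)}f|$ is constant on $R$, with value
\[
|R|^{-1}\int_{\tilde R}|\Delta_{\bar n(R)}f|\ge|R|^{-1}|\langle f,b_R\rangle|.
\]
By Minkowski's inequality,
\[
S(B^*f)\le\Big(\sum_R\big(U^*|\Delta_{\bar n(R)}f|\big)^2\Big)^{1/2}\le U^*(Sf),
\]
so $B^*$ is a contraction.

If the off-diagonal entries were made small enough, $B^*TB$ is within $\vp$ of a diagonal operator with entries at least $\delta$. The inverse of that operator has norm at most $1/\delta$, and Remark~\ref{R:basic}(a) applies.
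\end{proof}

\section{Lebesgue spaces with infinite exponents}\label{S:inf}

We prove Theorems~\ref{A} and~\ref{B} for $L=L^{\bar p}$ when $J=\{j:p_j=\infty\}$ is nonempty. Let $Y$ be the mixed-norm space obtained by replacing $L^\infty[0,1)$ with $\ell^\infty$ in each variable $j\in J$. Its elements are families $(y_\gamma)$, $\gamma\in\Gamma=\N^J$, of functions of the other variables, and its norm is admissible on $V$. Let $Y'$ be the space with the conjugate exponents.

We use the following facts from \cite{BP}. Mixed norms have the Fatou property. The spaces $Y$ and $Y'$ norm each other. The dual of a mixed-norm space with finite exponents is given by the conjugate exponents. Truncating and applying $\E_N$, we see that the norm of any family of integrable functions, in $Y$ or in $Y'$, is computed by testing against $V$.

An operator $T$ on $Y$ is \emph{normal} if, for each $v\in V$, the functional $\langle T\cdot,v\rangle$ is given by an element of $Y'$. Since $V$ norms both $Y$ and $Y'$, a normal operator has the same norm as its form on $V$. The next lemma uses the familiar argument with almost disjoint sets.

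\begin{lem}\label{L:normal}
Given countably many functionals on $Y$, there are infinite sets $M_j\subset\N$, $j\in J$, such that each of the functionals agrees with an element of $Y'$ on the functions supported by $M=\prod_jM_j$.
\end{lem}

\begin{proof}
Each fibre $\{e_\gamma\otimes y_\gamma\}$ is a mixed-norm space with finite exponents. So it suffices to arrange that $\phi(y)=\sum_{\gamma\in M}\phi(e_\gamma\otimes y_\gamma)$ for $y\ge0$ supported by $M$. Passing to positive and negative parts, and then to a convergent positive combination, we may assume that there is a single functional $\phi\ge0$.

Let $j=\min J$. For $N\subset\N$ let $\pi_N$ be restriction to $\{\gamma_j\in N\}$. The functional $\psi(y)=\lim_n\phi(\pi_{(n,\infty)}y)$ is positive, and $\psi\pi_N=0$ for finite $N$. Let $\nu(y)$ be the function of $s_1,\dots,s_{j-1}$ obtained by taking the norm of $y$ in all the other variables. Put
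\[
a(N)=\sup\{\psi(\pi_Ny):\nu(y)\le1\text{ a.e.}\}.
\]
Suppose that $N_1,\dots,N_k$ have pairwise finite intersections. Deleting finite sets, we may take them to be disjoint. Since $p_j=\infty$, we get $\sum_la(N_l)\le\|\psi\|$.

Hence, in an uncountable almost disjoint family of infinite sets, some $M_j$ has $a(M_j)=0$. As $p_1,\dots,p_{j-1}<\infty$, the $y$ with bounded $\nu(y)$ are dense in $Y$. So $\psi\pi_{M_j}=0$, that is,
\[
\phi(\pi_{M_j}y)=\sum_{n\in M_j}\phi(\pi_{\{n\}}y).
\]
The $\phi\pi_{\{n\}}$ are countably many functionals on a space with one discrete variable fewer. Induction on $|J|$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B} for $L^{\bar p}$]
Let $T$ be an operator on $L$.

\step{Step 1: Passing to a normal operator on $Y$}
Take disjoint dyadic intervals $K_1,K_2,\dots$ and put $K_\gamma=\prod_{j\in J}K_{\gamma_j}$. Define $U:Y\to L$ and $P:L\to Y$ by
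\[
Uy=\sum_\gamma h_{K_\gamma}\otimes y_\gamma,\qquad(Pf)_\gamma=|K_\gamma|^{-1}\int fh_{K_\gamma}\prod_{j\in J}ds_j .
\]
Then $U$ is an isometry and $PU=\Id$. Minkowski's integral inequality, applied in one variable at a time, shows that $P$ is a contraction.

Apply Lemma~\ref{L:normal} to the functionals $\langle PTU\cdot,v\rangle$, with $v$ in the Haar system of $V$. Compress $PTU$ to the functions supported by $M$, and identify each $M_j$ with $\N$. Thus $T$ reduces with error $0$ to a normal operator $T_1$ on $Y$, whose diagonal entries are among those of $T$.

\step{Step 2: Corollaries \ref{C:fact} and \ref{C:mult} hold for $T_1$}
Suppose first that $J\ne\{1,\dots,d\}$. The maps $B,B^*$ of Theorem~\ref{T:red} are contractions for the $L^1$-norm of each coordinate, so they extend to families of integrable functions. Testing against $V$ shows that the extensions are contractions on $Y$ and on $Y'$.

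We have $\langle By,w\rangle=\langle y,B^*w\rangle$ for $y\in Y$ and $w\in Y'$. Indeed, step functions are dense in each fibre of $Y$, and the sums over $\gamma$ converge absolutely. Hence $B^*T_1B$, $B^*M_\sigma T_1B$, $B^*B$ and $M_m$ are normal. The estimates of Theorem~\ref{T:red} are therefore estimates of operator norms on $Y$, and the proofs of both corollaries apply unchanged.

If $J=\{1,\dots,d\}$, then $Y=\ell^\infty$, and $T_1$ is a matrix $(t_{kl})$ with $\sup_k\sum_l|t_{kl}|<\infty$. Rosenthal's lemma \cite{Ro} gives an infinite set $N$ with $\sum_{l\in N\setminus\{k\}}|t_{kl}|<\vp$ for all $k\in N$. Compression to $\ell^\infty(N)$ yields both conclusions.

\step{Step 3: Returning to $L$}
Now index each copy of $\ell^\infty$ by $\cD$. Let $(Rf)_K$, $K\in\cD^J$, be the average of $f$ over $K$ in the variables in $J$, and let
\[
Q_ny=\sum_{K\in(\cD_n)^J}1_K\otimes y_K.
\]
The maps $R:L\to Y$ and $Q_n:Y\to L$ are contractions. Fix a free ultrafilter $\mathcal U$ on $\N$. For $y\in Y$, the functions $\lim_{n\to\mathcal U}\E_NQ_ny$, $N\in\N$, form a martingale which is bounded by $\|y\|$ in $L$, and hence in $L^1$. Let $Qy$ be its almost everywhere limit. Then $Q$ is linear, and it is a contraction by the Fatou property.

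For a bounded function $m$ we have $Q_nM_mRf=(Q_nm)(Q_nRf)$, and $Q_nRf\to f$ in $L^1$. Consequently
\begin{equation}\label{E:back}
QM_mR=M_{\tilde m},\qquad\text{where }\tilde m=\text{weak}^*\text{-}\lim_{n\to\mathcal U}Q_nm\in L^\infty.
\end{equation}
In particular $QR=\Id_L$.

\step{Step 4: Conclusion}
If $T$ has $\delta$-large diagonal, then $\Id_Y$ almost $1/\delta$-factors through $T_1$. So $\Id_L=Q\,\Id_YR$ almost $1/\delta$-factors through $T$. This proves Theorem~\ref{A}(ii).

For arbitrary $T$, Step 2 and \eqref{E:back} reduce $T$, with arbitrarily small error, to a multiplication operator $M_{\tilde m}$ on $L$. Apply Theorem~\ref{T:red} once more, to the form of $M_{\tilde m}$, with $\Gamma=\{0\}$ and all $d$ variables. As before, $B$ and $B^*$ extend to contractions on $L^1$ and on $L$. The operators $B^*M_{\tilde m}B-m_0\Id$ and $B^*B-\Id$ are bounded on $L^1$. So their compositions with $\langle\cdot,v\rangle$, $v\in\cS_d$, are given by bounded functions, and their norms on $L$ equal those of their forms.

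Thus $T$ reduces to a multiple of $\Id_L$ with arbitrarily small error. Splitting the first variable into countably many intervals gives $L\simeq\ell^{p_1}(L)$. Remark~\ref{R:basic} now yields Theorem~\ref{B}.
\end{proof}

\section{Bochner spaces}\label{S:boch}

\subsection{Spaces with an unconditional basis}

\begin{proof}[Proof of Theorem \ref{C}(i)]
Renorm $E$ so that its basis is $1$-unconditional. The norm of $L^p(E)$ is then admissible, and Corollary~\ref{C:fact} gives the first assertion.

Suppose that $E$ is primary and let $T$ be an operator on $L^p(E)$. Apply Theorem~\ref{T:red} with $\vp=1/10$, and let $\chi$ be the indicator function of $\{m\ge1/2\}$. We have
\[
\|B^*TB-M_m\|\le\vp,\qquad\|B^*(\Id-T)B-M_{1-m}\|\le3\vp.
\]
Compress these to the ranges of $M_\chi$ and $M_{1-\chi}$, respectively. By Remark~\ref{R:basic}(a), $M_\chi$ factors through $T$ and $M_{1-\chi}$ factors through $\Id-T$.

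For every $s$, $\chi(s)$ is a coordinate projection on $E$. So $\Id_E$ factors through $\chi(s)$ or $\Id-\chi(s)$. Bounded closed balls of operators on $E$ are Polish in the strong operator topology, and composition is continuous on them. Hence, for each $N$, the set
\[
\{(s,A_1,A_2):\|A_1\|,\|A_2\|\le N,\ A_1\chi(s)A_2=\Id_E\}
\]
is Borel. Its projection $\Omega_N\subset[0,1)$ is analytic, and therefore Lebesgue measurable. After interchanging $\chi$ and $1-\chi$ if necessary, some $\Omega_N$ has positive measure.

The Jankov--von Neumann theorem \cite[18.1]{Ke} gives a Lebesgue measurable choice of $A_1(s),A_2(s)$ on $\Omega_N$. Applying these operators pointwise, we factor the identity of $L^p(\Omega_N;E)\simeq L^p(E)$ through $M_\chi$. By Remark~\ref{R:basic}(c), $L^p(E)$ is primary.

Finally, the dyadic space $H^1$ is primary \cite{Mu1}, and $H^1(L^1)$ is isometric to $L^1(H^1)$ by Fubini's theorem.
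\end{proof}

The proof uses only that $\Id_E$ factors through each coordinate projection or its complement. So it also gives Capon's theorem \cite{Ca2} for symmetric bases.

\subsection{The factorization property does not pass to $L^p(E)$}

\begin{proof}[Proof of Theorem \ref{C}(ii)]
The summing basis is $s_i=e_1+\dots+e_i$, with $s_i^*=e_i^*-e_{i+1}^*$. The sequence $(s_i^*)$ is weak$^*$ null, so an operator with large diagonal is not compact. The identity of $c_0$ factors through every noncompact operator on $c_0$ (see \cite[Chapter 2]{AK}). So the summing basis has the factorization property.

Let $1<p<\infty$. For $f=(f_n)_{n\ge1}\in L^p(c_0)$ put
\[
T_1f=\big((-1)^n(f_1-\E_nf_1)\big)_{n\ge1},\qquad T_2f=(\E_nf_n)_{n\ge1}.
\]
The second map is Capon's projection \cite{Ca2}. By Doob's maximal inequality and the density of finitely supported step functions, both maps are operators on $L^p(c_0)$.

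Let $T=T_1+T_2$. Let $I\in\cD_k$, or let $I=\emptyset$ and $k=0$. Then $T(h_I\otimes s_i)=h_I\otimes x$, where $x_n=(-1)^n$ for $n\le k$, $x_n=1$ for $k<n\le i$, and $x_n=0$ otherwise. The diagonal entry $x_i-x_{i+1}$ has modulus $2$ if $i<k$ and modulus $1$ if $i\ge k$. So $T$ has large diagonal.

The operator $T_1$ factors through $L^p$. The range of $T_2$ lies in the closed span $W$ of the disjoint elements $1_I\otimes e_n$, $I\in\cD_n$. Hence $T$ factors through $L^p\oplus W$, which has an unconditional basis. If the identity factored through $T$, then $L^p(c_0)$ would embed into this space.

This is impossible, by the following argument (compare \cite{Al}). Take a finite sequence $r_kv_k(r_0,\dots,r_{k-1})$ of $c_0$-valued dyadic martingale differences. Replacing $r_k$ by $r_{n_k}$, where $n_0<n_1<\cdots$, preserves their joint distribution. For a step function $v$, the sequence $r_nv$ is weakly null. So we can choose the $n_k$ successively so that the images of the differences are arbitrarily close to successive blocks of the unconditional basis. All such martingale difference sequences would therefore be unconditional in $L^p(c_0)$ with a common constant. This would make $c_0$ a UMD space, but UMD spaces are reflexive.
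\end{proof}

\subsection{Strategical reproducibility does not pass to $L^1(E)$}
We need only one feature of the game in \cite[Definition 3.4]{LMMS1}. At turn $k$, player (II) chooses a finite linear combination of basis vectors, and player (I) then changes the signs of its coefficients at will, producing a vector $x_k$. If the basis is strategically reproducible, player (II) can force $(x_k)$ to be equivalent to the basis, with fixed constants.

Put $I_l=[0,2^{-l})$. In the order of \cite[Section 4.2]{LMMS1}, the groups $\{h_{I_l}\otimes h_K:K\in\cD_n\}$ with $l<n$ follow one another in the lexicographic order of $(n,l)$. We use nothing else about that order.

\begin{proof}[Proof of Theorem \ref{C}(iii)]
Suppose that player (II) has a winning strategy. Let player (I) fix all other moves in advance and, at turn $k$, multiply all coefficients by one random sign $\vp_k$. Then $x_k=\vp_ky_k(\vp_1,\dots,\vp_{k-1})$. So there is an isomorphic embedding
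\[
\Phi:L^1([0,1)^2)\to L^1(\{\pm1\}^{\N}\times[0,1)^2)
\]
which takes the Haar system to a martingale difference sequence.

Fix $L\in\N$. For $0\le l<L\le n$ put $d_{n,l}=\Phi(2^lh_{I_l}\otimes r_n)$ and $F_n=\sum_{l<L}d_{n,l}$. Below, $n$ runs through a set $M$ of $N$ integers, and $c,C>0$ denote constants independent of $L$ and $M$. We have
\[
\int\Big(\sum_{l<L}4^l1_{I_l}\Big)^{1/2}\ge\frac L2,\qquad\Big\|\sum_{l<L}2^lh_{I_l}\Big\|_1=\|2^L1_{I_L}-1\|_1\le2.
\]
Khintchine's inequality therefore gives
\[
\Big\|\Big(\sum_{n,l}d_{n,l}^2\Big)^{1/2}\Big\|_1\ge cL\sqrt N,\qquad\Big\|\Big(\sum_nF_n^2\Big)^{1/2}\Big\|_1\le C\sqrt N.
\]
By Davis's theorem \cite{Da}, the square function and the maximal function of a martingale have equivalent $L^1$-norms. We apply it to $(d_{n,l})$ and to $(F_n)$. Each partial sum of the first sequence is a partial sum of the second plus at most $L$ further terms. Hence
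\begin{equation}\label{E:davis}
cL\sqrt N\le C\sqrt N+CL\Big\|\max_{n\in M}\max_{l<L}|d_{n,l}|\Big\|_1.
\end{equation}

For each $l$, the map $e_n\mapsto d_{n,l}$ is bounded from $\ell^2$ to $L^1$. Every operator from $\ell^2$ to $L^1$ becomes bounded into $L^2$ after a change of density \cite{Ma2}. So there is a probability density $w>0$ for which the functions $f_n=\max_l|d_{n,l}|/w$ are bounded in $L^2(w)$.

By the subsequence splitting lemma \cite[Chapter 5]{AK}, along a subsequence $f_n=f_n'+f_n''$, where the squares of the $f_n'$ are uniformly integrable and the $f_n''$ are disjointly supported. Let $M$ consist of the first $N$ indices of this subsequence. Uniform integrability gives $\|\max_M|f_n'|\|_{L^2(w)}=o(\sqrt N)$. The measures of the supports of the $f_n''$ are summable, so the Cauchy--Schwarz inequality gives $\sum_M\|f_n''\|_{L^1(w)}=o(\sqrt N)$.

Thus, for fixed $L$, the last term of \eqref{E:davis} is $o(\sqrt N)$. It follows that $cL\le C$ for every $L$, a contradiction.
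\end{proof}

The Haar system of $L^1$ is strategically reproducible \cite[Theorem 6.1]{LMMS1}. So this property does not pass from $E=L^1$ to $L^1(E)$.

\section{Final comments and open problems}\label{S:final}

The counterexample in Theorem~\ref{C}(ii) depends on Doob's inequality, and we have not settled the case $p=1$.

\begin{prob}
If a basis of $E$ has the factorization property, does its tensor product with the Haar system have it in $L^1(E)$?
\end{prob}

For general $X_1$, Theorem~\ref{B} gives the factorization dichotomy, but the decomposition method is not available to deduce primarity.

\begin{prob}
Is $X_1(\cdots X_d)$ primary for all Haar system spaces $X_1,\dots,X_d$?
\end{prob}

Theorem~\ref{A} allows square functions in any set of variables, whereas Theorem~\ref{B} allows none. The maps $f\mapsto f\circ\Psi$ used in our proof do not respect the square function.

\begin{prob}
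For which $H$ and $X_1,\dots,X_d$ does the identity of $Z_H$ factor through $T$ or $\Id-T$ for every operator $T$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{Ac} A. Acuaviva, \emph{Preservation of primariness under $\ell_1$-, $c_0$-, and $\ell_\infty$-sums of Banach spaces}, arXiv:2606.26417.

\bibitem{AA} A. Acuaviva and P. Acuaviva, \emph{Mathematical discovery in the wild: AI-guided proofs in Banach space theory}, arXiv:2607.17388.

\bibitem{AK} F. Albiac and N. J. Kalton, \emph{Topics in Banach space theory}, 2nd ed., Springer, 2016.

\bibitem{Al} D. J. Aldous, \emph{Unconditional bases and martingales in $L_p(F)$}, Math. Proc. Cambridge Philos. Soc. 85 (1979).

\bibitem{An} A. D. Andrew, \emph{Perturbations of Schauder bases in the spaces $C(K)$ and $L^p$, $p>1$}, Studia Math. 65 (1979).

\bibitem{BP} A. Benedek and R. Panzone, \emph{The spaces $L^P$, with mixed norm}, Duke Math. J. 28 (1961).

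\bibitem{Ca1} M. Capon, \emph{Primarit\'e de $L^p(L^r)$, $1<p,r<\infty$}, Israel J. Math. 42 (1982).

\bibitem{Ca2} M. Capon, \emph{Primarit\'e de $L^p(X)$}, Trans. Amer. Math. Soc. 276 (1983).

\bibitem{Da} B. Davis, \emph{On the integrability of the martingale square function}, Israel J. Math. 8 (1970).

\bibitem{GG} J. L. B. Gamlen and R. J. Gaudet, \emph{On subsequences of the Haar system in $L_p[0,1]$}, Israel J. Math. 15 (1973).

\bibitem{Ke} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{LLM} N. J. Laustsen, R. Lechner and P. F. X. M\"uller, \emph{Factorization of the identity through operators with large diagonal}, J. Funct. Anal. 275 (2018), 3169--3207.

\bibitem{LMMS1} R. Lechner, P. Motakis, P. F. X. M\"uller and Th. Schlumprecht, \emph{Strategically reproducible bases and the factorization property}, Israel J. Math. 238 (2020). Numbering as in arXiv:1809.09423.

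\bibitem{LMMS2} R. Lechner, P. Motakis, P. F. X. M\"uller and Th. Schlumprecht, \emph{The space $L_1(L_p)$ is primary for $1<p<\infty$}, Forum Math. Sigma 10 (2022).

\bibitem{LMMS3} R. Lechner, P. Motakis, P. F. X. M\"uller and Th. Schlumprecht, \emph{Multipliers on bi-parameter Haar system Hardy spaces}, Math. Ann. (2024), arXiv:2310.13089.

\bibitem{LS} R. Lechner and T. Speckhofer, \emph{Factorization in Haar system Hardy spaces}, Ark. Mat. (2025), arXiv:2310.10572.

\bibitem{Ma2} B. Maurey, \emph{Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$}, Ast\'erisque 11 (1974).

\bibitem{Ma} B. Maurey, \emph{Sous-espaces compl\'ement\'es de $L^p$, d'apr\`es P. Enflo}, S\'eminaire Maurey--Schwartz 1974--1975.

\bibitem{Mu1} P. F. X. M\"uller, \emph{On projections in $H^1$ and BMO}, Studia Math. 89 (1988).

\bibitem{Mu2} P. F. X. M\"uller, \emph{Two remarks on primary spaces}, Math. Proc. Cambridge Philos. Soc. 153 (2012).

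\bibitem{Na} Kh. V. Navoyan, \emph{Factorization property in rearrangement invariant spaces}, Adv. Oper. Theory (2023).

\bibitem{Pe} A. Pe{\l}czy\'nski, \emph{Projections in certain Banach spaces}, Studia Math. 19 (1960).

\bibitem{Pi} G. Pisier, \emph{Grothendieck's theorem, past and present}, Bull. Amer. Math. Soc. 49 (2012).

\bibitem{Ro} H. P. Rosenthal, \emph{On relatively disjoint families of measures, with some applications to Banach space theory}, Studia Math. 37 (1970).

\bibitem{Wa} H. M. Wark, \emph{The $\ell^\infty$ direct sum of $L^p$ $(1<p<\infty)$ is primary}, J. London Math. Soc. 75 (2007).

\end{thebibliography}

\end{document}
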